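\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\pdx}{\textup{paradox}}

\title{A short proof of the quantitative Arrow theorem\\ and of its phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koehler and Mossel proved a quantitative Arrow theorem for the mean-field model of correlated voters at every inverse temperature $\beta<3/4$. They reduce it to Mossel's theorem for independent voters, whose proof rests on the invariance principle. We prove the whole theorem, including the independent case, from first principles in about two pages, with an explicit polynomial bound. The key step shows that if a set of voters influences one pairwise election and its complement influences another, then paradoxes have non-negligible probability. We also give a short, computer-free proof that majority avoids paradoxes for $\beta\ge 3/4$. Finally, we prove the sub-Gaussian inequality that Koehler and Mossel conjectured for $q$ alternatives.
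\end{abstract}

\section{Introduction}

Encode a ranking of three alternatives $a,b,c$ by three signs, recording whether $a$ is above $b$, whether $b$ is above $c$, and whether $c$ is above $a$. The six rankings form the set
\[
\Omega=\{\pm1\}^3\setminus\{\pm(1,1,1)\}.
\]
A \emph{profile} gives each voter $i\in[n]$ a ranking $X_i=(x_i,y_i,z_i)\in\Omega$. We also write it as $(x,y,z)$, with $x,y,z\in\{\pm1\}^n$.

A \emph{rule} is a map $F=(f(x),g(y),h(z))$ with $f,g,h:\{\pm1\}^n\to\{\pm1\}$. This form expresses independence of irrelevant alternatives. A \emph{paradox} is the event $f(x)=g(y)=h(z)$. A rule is \emph{trivial} if $F=X_k$ or $F=-X_k$ for some voter $k$, or if two of $f,g,h$ are opposite constants. Trivial rules belong to the class called $\mathcal F_3$ in \cite{KM}.

Let $P$ be the uniform measure on $\Omega^n$, and let $S=\sum_iX_i$. The \emph{mean-field model} \cite{RM,KM} at inverse temperature $\beta\ge0$ is the measure $Q$ given by
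\begin{equation}\label{eq:model}
\frac{dQ}{dP}=\frac{W_\beta}{Z_\beta},\qquad W_\beta=e^{\beta|S|^2/(2n)},\qquad Z_\beta=\E_PW_\beta .
\end{equation}
Equivalently, $Q\propto\exp\big(-\frac\beta n\sum_{i,j}d_\tau(X_i,X_j)\big)$, where $d_\tau(X_i,X_j)=(3-\langle X_i,X_j\rangle)/2$ is Kendall's distance. The main theorem of Koehler and Mossel \cite[Theorem 1.1]{KM} is the following.

\begin{theorem}\label{thm:main}
For all $0\le\beta<3/4$ and $\eps>0$ there is $\delta>0$ with the following property. For every $n$ and every rule $F$ with $Q(\pdx)\le\delta$, some trivial rule $F_0$ satisfies $Q(F\ne F_0)\le\eps$.
\end{theorem}

The threshold $3/4$ is sharp, as majority voting shows.

\begin{theorem}\label{thm:maj}
Let $\Delta_n=Q(\pdx)$ for pairwise majority, with ties broken arbitrarily.
\begin{itemize}
\item[(a)] If $0\le\beta<3/4$, then $1-\Delta_n\to\frac{3}{2\pi}\arccos\frac{3}{4\beta-9}$.
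\item[(b)] If $\beta=3/4$, then $\Delta_n\to0$.
\item[(c)] If $\beta>3/4$, then the probability of a paradox or a tie is exponentially small in $n$.
\end{itemize}
\end{theorem}

Parts (a) and (c) are also due to Koehler and Mossel, who left the critical case (b) unproved. Numbering and comparisons refer throughout to the arXiv version of \cite{KM}.

\paragraph{Previous proofs.}
At $\beta=0$, Theorem~\ref{thm:main} is due to Kalai \cite{Kalai} for balanced $f,g,h$ and to Mossel \cite{Mossel} in general. Mossel's proof treats three cases.
\begin{itemize}
\item With two influential voters, it combines Barber\`a's pivotal-voter argument \cite{Barbera} with Borell's reverse hypercontractivity \cite{Borell}.
\item With no influential voter, it proves a Gaussian Arrow theorem and transfers it by the invariance principle \cite{MOO}.
\item With one influential voter, it conditions on that voter and applies the previous case.
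\end{itemize}
The later treatments \cite{MOS,Survey} follow the same route. Keller \cite{Keller} obtained the essentially optimal bound $\delta=c\,\eps^3$ using Mossel's theorem as a black box, and asked for an argument free of invariance. Alekseev and Filmus \cite{AF} recover Mossel's theorem from a much more general theorem on approximate polymorphisms.

For $0<\beta<3/4$, Koehler and Mossel quote Mossel's theorem and prove that $P$ and $Q$ are mutually contiguous. This uses a net argument, uniform integrability and a central limit theorem under $Q$. For $\beta>3/4$ they classify the solutions of the mean-field equations with the help of computer plots, and they sketch a weaker classification that avoids the plots.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{thm:main} in Sections~\ref{sec:iid} and~\ref{sec:mf}. It quotes nothing deeper than the inequalities of Jensen and H\"older. The new step is Lemma~\ref{lem:key}, which extends Mossel's estimate for two influential \emph{voters} to two complementary \emph{sets} of voters, with no dependence on their sizes. Unlike individual influences, influences of sets cannot all be small unless the function is nearly constant. So the Gaussian theorem, the invariance principle and the division into three cases are no longer needed.

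The passage from $P$ to $Q$ follows the plan of \cite{KM}, but takes only one Gaussian integral. The resulting $\delta$ is explicit and polynomial in $\eps$. At $\beta=0$ our exponent is $6$, which is weaker than Keller's $3$.

The last two sections are not needed for Theorem~\ref{thm:main}. Section~\ref{sec:maj} proves Theorem~\ref{thm:maj} without solving the mean-field equations. Section~\ref{sec:q} proves \cite[Conjecture 2]{KM} and extends Theorem~\ref{thm:main} to $q$ alternatives for $\beta<3/(q+1)$. The range in \cite[Theorem 1.3]{KM} was $\beta<1/(q-1)$.

\section{Independent voters}\label{sec:iid}

We need one instance of reverse hypercontractivity \cite{Borell,MOS}. We prove it by the usual method, a two-point inequality followed by tensorization. Call a pair $(U,V)$ of finitely valued random variables \emph{good} if
\[
\E\big[\phi(U)^3\psi(V)^3\big]\ge\big(\E\phi(U)\cdot\E\psi(V)\big)^3\qquad\text{for all functions }\phi,\psi\ge0 .
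\]
The definition is symmetric in $U$ and $V$.

\begin{lemma}\label{lem:good}
\textup{(i)} If $(u,u',v)\in\{\pm1\}^3$ has law $\frac18\big(1-\frac13(u+u')v\big)$, then $((u,u'),v)$ is good.

\textup{(ii)} If the pairs $(U_i,V_i)$, $i\in[n]$, are independent and good, then $((U_i)_i,(V_i)_i)$ is good.
\end{lemma}

\begin{proof}
(i) The law is the average of the laws $\frac18(1-\frac23uv)$ and $\frac18(1-\frac23u'v)$. Under both, $(u,u')$ is uniform and $v$ is uniform, so by symmetry it suffices to treat the first. There $u'$ is independent of $(u,v)$, so by Jensen's inequality we may replace $\phi$ by its average over $u'$. After scaling, $\phi=1+su$ and $\psi=1+tv$ with $|s|,|t|\le1$. Since $\E[uv]=-\frac23$,
\begin{align*}
\E[\phi^3\psi^3]&=(1+3s^2)(1+3t^2)-\tfrac23st(3+s^2)(3+t^2)\\
&=1+(3-2st)(s-t)^2+s^2t^2\big(5-\tfrac23st\big)\ \ge\ 1 .
\end{align*}

(ii) By induction we may take $n=2$. Let $\bar\phi(\cdot)=\E\phi(U_1,\cdot)$ and $\bar\psi(\cdot)=\E\psi(V_1,\cdot)$. Use the goodness of the first pair with the second held fixed, and then the goodness of the second:
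\[
\E[\phi^3\psi^3]\ge\E\big[\bar\phi(U_2)^3\bar\psi(V_2)^3\big]\ge(\E\phi\cdot\E\psi)^3.\qedhere
\]
\end{proof}

The \emph{influence} of a set $I\subseteq[n]$ on $f$ is $\Inf_I(f)=\Pr(f(x)\ne f(x'))$, where $x$ is uniform and $x'$ is obtained by replacing the bits of $x$ in $I$ with fresh uniform bits. Since $\Omega$ is invariant under permuting coordinates, the next lemma applies to any two of $f,g,h$.

\begin{lemma}[Two coalitions]\label{lem:key}
For every rule and every $I\subseteq[n]$,
\[
\big(\Inf_I(f)\cdot\Inf_{[n]\setminus I}(g)\big)^3\le4\,P(\pdx).
\]
\end{lemma}

\begin{proof}
Draw $(x,y,z)$ from $P$. Using independent coins, define $x'$ and $y'$ as follows.
\begin{itemize}
\item To get $x'$ from $x$, flip $x_i$ with probability $3/4$ for each $i\in I$ with $y_i\ne z_i$.
\item To get $y'$ from $y$, flip $y_i$ with probability $3/4$ for each $i\notin I$ with $x_i\ne z_i$.
\end{itemize}
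A flip exchanges two rankings in $\Omega$, with the same probability in both directions, and each voter is subject to only one kind of flip. Hence each of
\[
(x,y,z),\qquad(x',y,z),\qquad(x,y',z),\qquad(x',y',z)
\]
is a profile with law $P$. Let $A=\{f(x)\ne f(x')\}$ and $B=\{g(y)\ne g(y')\}$. On $A\cap B$, one of $f(x),f(x')$ equals $h(z)$, and so does one of $g(y),g(y')$. Thus one of the four profiles gives a paradox, and
\[
\Pr(A\cap B)\le4\,P(\pdx).
\]

For $i\in I$ we have $y_i'=y_i$, and a given value of $(x_i,x_i',y_i)$ has probability
\[
\tfrac16\cdot\tfrac34=\tfrac18\ \text{ if }x_i\ne x_i',\qquad
\tfrac16\cdot\tfrac14=\tfrac1{24}\ \text{ if }x_i=x_i'=y_i,\qquad
\tfrac1{24}+\tfrac16=\tfrac5{24}\ \text{ if }x_i=x_i'\ne y_i .
\]
This is the law in Lemma~\ref{lem:good}(i). In particular, $x_i$ and $x_i'$ are independent uniform bits. For $i\notin I$ the same holds with $x$ and $y$ exchanged. Since the voters are independent, $\Pr(A)=\Inf_I(f)$, $\Pr(B)=\Inf_{[n]\setminus I}(g)$, and the pair $((x,x'),(y,y'))$ is good. Taking $\phi,\psi$ to be the indicators of $A,B$ gives $\Pr(A\cap B)\ge(\Pr(A)\Pr(B))^3$.
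\end{proof}

We now locate the dictator by scanning the voters in order, as in the classical pivotal-voter proofs of Arrow's theorem \cite{Geanakoplos}.

\begin{proposition}\label{prop:iid}
Let $0<\eps<1/6$. If a rule $F$ has $P(\pdx)\le\frac14(\eps/20)^6$, then some trivial rule $F_0$ satisfies $P(F\ne F_0)\le\eps$.
\end{proposition}

\begin{proof}
Put $\eta=\eps/20$, so that $P(\pdx)\le\eta^6/4\le\eta$.

\emph{Step 1: two of the functions nearly depend on a single voter.}
Let $k$ be the least index such that $\{1,\dots,k\}$ has influence greater than $\eta$ on one of the three functions, say $f$. If there is no such index, let $k=n$. By minimality, $\{i:i<k\}$ has influence at most $\eta$ on $g$ and on $h$. So does $\{i:i>k\}$, by Lemma~\ref{lem:key} or because it is empty. Resampling these two sets one after the other therefore changes $g$ with probability at most $2\eta$, and likewise for $h$. Fixing the best values of the fresh bits, we obtain $g_0,h_0:\{\pm1\}\to\{\pm1\}$ with
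\[
P\big(g(y)\ne g_0(y_k)\big)\le2\eta,\qquad P\big(h(z)\ne h_0(z_k)\big)\le2\eta .
\]
If $g_0,h_0$ are opposite constants, then $(f,g_0,h_0)$ is the required trivial rule. Assume they are not.

\emph{Step 2: so does the third.}
For each sign $s$, at least one of the three rankings with $x_k=s$ satisfies $g_0(y_k)=h_0(z_k)$. Otherwise we would have $g_0(s)=-h_0(-s)=g_0(-s)=-h_0(s)$, making $g_0,h_0$ opposite constants. Choose such a ranking and call the common value $-f_0(s)$. Given $x$, voter $k$ holds the chosen ranking with probability $1/3$. Hence
\[
\tfrac13P\big(f(x)\ne f_0(x_k)\big)\le P\big(f(x)=g_0(y_k)=h_0(z_k)\big)\le P(\pdx)+4\eta\le5\eta .
\]
So $F_0=(f_0(x_k),g_0(y_k),h_0(z_k))$ satisfies $P(F\ne F_0)\le19\eta$.

\emph{Step 3: $F_0$ is trivial.}
Its paradox probability is at most $20\eta<1/6$. This probability is a multiple of $1/6$, so it is zero, and $f_0g_0+g_0h_0+h_0f_0=-1$ on $\Omega$. Each of $f_0,g_0,h_0$ is a constant or $\pm\mathrm{id}$, and distinct coordinates of $X_k$ have correlation $-1/3$. Unless two of the functions are opposite constants, each of the three products therefore has mean at least $-1/3$, with equality only if its factors are both $\mathrm{id}$ or both $-\mathrm{id}$. Equality must hold for all three, so $F_0=\pm X_k$.
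\end{proof}

\section{Correlated voters: proof of Theorem~\ref{thm:main}}\label{sec:mf}

The uniform law on $\Omega$ has density $1-\frac13(w_1w_2+w_2w_3+w_3w_1)$ with respect to the uniform law of $w\in\{\pm1\}^3$. So for $\lambda\in\R^3$ and $t_j=\tanh\lambda_j$,
\begin{equation}\label{eq:M}
M(\lambda):=\E_Pe^{\langle\lambda,X_1\rangle}=\Big(1-\frac{t_1t_2+t_2t_3+t_3t_1}{3}\Big)\prod_{j=1}^3\cosh\lambda_j .
\end{equation}
Since $(t_1+t_2+t_3)^2\ge0$, the bracket is at most $1+|t|^2/6\le e^{|\lambda|^2/6}$. The product is at most $e^{|\lambda|^2/2}$. Thus $M(\lambda)\le e^{2|\lambda|^2/3}$.

Let $N$ be an independent standard Gaussian vector in $\R^3$. The Hubbard--Stratonovich identity $W_\beta=\E_N\exp\big(\sqrt{\beta/n}\,\langle N,S\rangle\big)$ gives, for $\beta<3/4$,
\[
Z_\beta=\E\,M\big(\sqrt{\beta/n}\,N\big)^n\le\E\,e^{2\beta|N|^2/3}=(1-4\beta/3)^{-3/2}.
\]
Fix $p>1$ with $p\beta<3/4$, and put $K=(1-4p\beta/3)^{-3/2}$. Since $W_\beta\ge1$, we have $1\le Z_\beta\le\E_PW_\beta^p=Z_{p\beta}\le K$. By \eqref{eq:model} and H\"older's inequality, every event $A$ satisfies
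\begin{equation}\label{eq:compare}
P(A)/K\le Q(A)\le K\,P(A)^{1-1/p}.
\end{equation}

We may assume $\eps<1/6$. Set
\[
\eps'=(\eps/K)^{p/(p-1)},\qquad\delta=\frac{(\eps'/20)^6}{4K}.
\]
If $Q(\pdx)\le\delta$, then $P(\pdx)\le\frac14(\eps'/20)^6$ by \eqref{eq:compare}. Proposition~\ref{prop:iid} gives a trivial rule $F_0$ with $P(F\ne F_0)\le\eps'$. By \eqref{eq:compare} again, $Q(F\ne F_0)\le\eps$. \qed

\section{Majority: proof of Theorem~\ref{thm:maj}}\label{sec:maj}

\paragraph{Part (a).}
Under $P$, the vector $S/\sqrt n$ converges in law to a centered Gaussian $Y$. Its covariance $\Sigma$ has eigenvalue $1/3$ along $(1,1,1)$ and $4/3$ on the orthogonal plane. By Section~\ref{sec:mf}, the weights $W_\beta$ are bounded in $L^p$, hence uniformly integrable. So under $Q$ the limit is the law of $Y$ reweighted by $e^{\beta|Y|^2/2}$, which is Gaussian with covariance $(\Sigma^{-1}-\beta\,\mathrm{Id})^{-1}$. The eigenvalues are now $u=1/(3-\beta)$ and $v=4/(3-4\beta)$, so any two coordinates have correlation
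\[
\rho=\frac{u-v}{u+2v}=\frac{3}{4\beta-9}.
\]
In the limit, ties have probability zero, and two given coordinates differ in sign with probability $\arccos(\rho)/\pi$ (Sheppard's formula). Exactly two of the three pairs of signs differ in a transitive outcome, and none differ in a paradox. Hence $2(1-\Delta_n)\to3\arccos(\rho)/\pi$.

\medskip
For the other two parts we add an independent Gaussian, as Ellis and Newman \cite{EN} do for the Curie--Weiss model. Draw the profile from $Q$ and set $\Lambda=\beta S/n+\sqrt{\beta/n}\,N$. On expanding the square in the Gaussian density, the weight $W_\beta$ cancels. So $\Lambda$ has density
\begin{equation}\label{eq:density}
\frac1{Z_\beta}\Big(\frac{n}{2\pi\beta}\Big)^{3/2}e^{n\Phi(\lambda)},\qquad\Phi(\lambda)=\log M(\lambda)-\frac{|\lambda|^2}{2\beta}.
\end{equation}

\paragraph{Part (b).}
A paradox forces $S\ge0$ or $S\le0$ coordinatewise, and these two events are equally likely. If $S\ge0$ and $N\ge0$, then $\Lambda\ge0$. Hence $\Delta_n\le16\Pr(\Lambda\ge0)$. For $\lambda\ge0$, \eqref{eq:M} gives $M(\lambda)\le e^{|\lambda|^2/2}$, so \eqref{eq:density} gives $\Pr(\Lambda\ge0)\le(1-\beta)^{-3/2}/Z_\beta$. Finally, the central limit theorem and Fatou's lemma give $\liminf_nZ_{3/4}\ge\E\,e^{3|Y|^2/8}$. This is infinite, because $Y$ has a direction of variance $4/3$.

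\paragraph{Part (c).}
Since $\log M(\lambda)\le\sqrt3\,|\lambda|$, the function $e^\Phi$ is integrable and the maximizers of $\Phi$ form a nonempty compact set $\mathcal M$. We claim that $\mathcal M$ lies in the open set $\mathcal O$ of vectors whose coordinates are nonzero and not all of one sign.

Suppose that $\lambda\in\mathcal M$ has a zero coordinate, say $\lambda_3=0$. By \eqref{eq:M}, the equation $\partial_3\Phi=0$ reads $t_1+t_2=0$, so $\lambda=(s,-s,0)$. On the plane $\lambda_1+\lambda_2+\lambda_3=0$ we have $M(\lambda)=\frac13\sum_j\cosh2\lambda_j$. For small $r\ne0$ this gives
\[
\Phi(r,-r,0)=(4/3-1/\beta)r^2+O(r^4)>0=\Phi(0),
\]
so $s\ne0$. But then $(s,s,-2s)/\sqrt3$ has the same norm as $\lambda$ and a strictly larger value of $M$. To see this, compare the coefficients of $s^{2k}$: we have $(2+4^k)/3^k\ge2$ for $k\ge1$, strictly for $k\ge3$. This contradicts maximality, so no coordinate of a maximizer is zero. If all three coordinates had the same sign, negating one would strictly increase \eqref{eq:M} and preserve the norm. This proves the claim.

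Choose $r>0$ so that the $2r$-neighborhood of $\mathcal M$ lies in $\mathcal O$. For some $c>0$ we have $\Phi\le\max\Phi-2c$ outside the $r$-neighborhood of $\mathcal M$, while $\Phi\ge\max\Phi-c$ on some ball. By \eqref{eq:density} and the integrability of $e^\Phi$, the vector $\Lambda$ lies in the $r$-neighborhood with probability $1-O(e^{-cn})$. Also $|\Lambda-\beta S/n|<r$ except with exponentially small probability. When both events hold, $S\in\mathcal O$, so there is neither a tie nor a paradox. \qed

\section{More alternatives}\label{sec:q}

Encode a ranking of $[q]$ by the signs $\sigma=(\sigma_{ab})_{a<b}$, where $\sigma_{ab}=1$ if $a$ is above $b$. Let $P$ be uniform on profiles and define $Q$ by \eqref{eq:model}. A rule now has one Boolean function for each pair of alternatives, and a paradox is an intransitive outcome. The following inequality is Conjecture~2 of \cite{KM}, where its constant is shown to be best possible.

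\begin{lemma}\label{lem:subg}
Let $\sigma$ be a uniform ranking of $[q]$, let $(\lambda_{ab})$ be a real antisymmetric matrix, and put $L=\sum_{a<b}\lambda_{ab}^2$. Then
\[
\E\exp\Big(\sum_{a<b}\lambda_{ab}\sigma_{ab}\Big)\le e^{(q+1)L/6}.
\]
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being clear. Write $\avg$ for the average over $a\in[q]$, and put
\[
d_a=\sum_b\lambda_{ab},\qquad r_a=\sum_b\lambda_{ab}^2,\qquad D=\avg d_a^2 .
\]
As in \cite{KM}, condition once on the top alternative and once on the bottom one, and average the results. If that alternative is $a$, the pairs containing it contribute $d_a$ or $-d_a$ respectively, and the other alternatives are uniformly ranked. By induction, the expectation is at most $e^{qL/6}\,T$, where
\[
T=\avg\big[\cosh(d_a)\,e^{-qr_a/6}\big].
\]
It remains to show that $T\le e^{L/6}$.

Define vectors $v_a=\sqrt{q/6}\,(\lambda_{ab}-d_a/q)_{b\in[q]}$. By antisymmetry, their average is $\bar v=-(d_b)_{b\in[q]}/\sqrt{6q}$. Using $\sum_ar_a=2L$, we find
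\[
|v_a|^2=\frac{qr_a-d_a^2}{6},\qquad|\bar v|^2=\frac D6,\qquad\avg|v_a-\bar v|^2=\frac{L-D}{3}.
\]
In particular $D\le L$. The largest eigenvalue of the Hessian of $e^{-|v|^2}$ is $(4|v|^2-2)e^{-|v|^2}\le4e^{-3/2}<1$. Taylor's theorem at $\bar v$ therefore gives
\[
\avg e^{-|v_a|^2}\le e^{-D/6}+\frac{L-D}{6}.
\]
Moreover, $\cosh d\le(1+d^2/3)e^{d^2/6}$ coefficient by coefficient, because $6^kk!\le(2k+1)!$. Since $D/3\le2\sinh(D/6)$, we conclude that
\[
T\le\avg\Big[\Big(1+\frac{d_a^2}3\Big)e^{-|v_a|^2}\Big]\le e^{-D/6}+\frac{L-D}{6}+\frac D3\le e^{D/6}+\frac{L-D}{6}\le e^{L/6}.\qedhere
\]
\end{proof}

\begin{theorem}
For all $q\ge3$, $0\le\beta<3/(q+1)$ and $\eps>0$ there is $\delta>0$ with the following property. For every $n$ and every rule $F$ with $Q(\pdx)\le\delta$, some rule $F_0$ that never produces a paradox satisfies $Q(F\ne F_0)\le\eps$.
\end{theorem}

\begin{proof}
Let $m=\binom q2$. By Lemma~\ref{lem:subg}, the Gaussian integral of Section~\ref{sec:mf} gives $Z_\beta\le(1-(q+1)\beta/3)^{-m/2}$ throughout this range of $\beta$. So \eqref{eq:compare} holds with $p$ and $K$ depending only on $q$ and $\beta$, and it suffices to treat $\beta=0$.

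As in \cite{Mossel}, we reduce to triples. Take $\eps<1/6$ and suppose that $P(\pdx)\le\frac14(\eps/20)^6$. By Proposition~\ref{prop:iid}, the restriction of $F$ to each triple of alternatives is within $\eps$ of a trivial rule. Any two of the functions $\pm1,\pm x_1,\dots,\pm x_n$ differ on at least half of the cube. So each of the $m$ functions in $F$ is within $\eps$ of at most one of them. Replace it by that function if there is one, and otherwise leave it unchanged. The new rule is trivial on every triple, hence always transitive, and it is within $m\eps$ of $F$. Rescaling $\eps$ completes the proof.
\end{proof}

\end{document}
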